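\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H^{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Pin}{P_{\rm int}}
\newcommand{\Pex}{P_{\rm ext}}
\newcommand{\cut}[1]{\langle #1\rangle}

\title{Sharp stability of the Robin spectrum near the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the deficit $\delta$ in the Faber-Krahn inequality for the Robin Laplacian controls the whole spectrum, with optimal powers. For small $\delta$, every eigenvalue lies within $C\sqrt\delta$ of the corresponding eigenvalue of the ball. Simple eigenvalues of the ball, and sums over its multiple eigenvalues, move by at most $C\delta$. The estimates are uniform as the Robin parameter tends to infinity and contain the Dirichlet case as a limit. The proof needs no selection principle and no regularity theory for free boundaries.
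\end{abstract}

\maketitle

\section{Introduction and Main result}

Let $N\ge2$, $\beta>0$, and let $\Omega\subset\R^N$ be a bounded open Lipschitz set, possibly disconnected, with outer normal $\nu$. We write $\lambda_{1,\beta}(\Omega)\le\lambda_{2,\beta}(\Omega)\le\dots$ for the eigenvalues, repeated according to multiplicity, of
\begin{equation}\label{problem}
\begin{cases}
-\Delta v=\lambda v&\text{in }\Omega,\\[1mm]
\dfrac{\partial v}{\partial\nu}+\beta v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The value $\beta=+\infty$ stands for the Dirichlet condition. Since $\lambda_{k,\beta}(s\Omega)=s^{-2}\lambda_{k,s\beta}(\Omega)$, we may and shall assume that $|\Omega|=|B|$, where $B$ is the unit ball centered at the origin.

By the Faber-Krahn inequality of Bossel \cite{Bo} and Daners \cite{Da}, the deficit
\[
\delta:=\lambda_{1,\beta}(\Omega)-\lambda_{1,\beta}(B)
\]
is nonnegative. It vanishes only for balls \cite{BD}. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved that $\delta$ controls the square of the Fraenkel asymmetry of $\Omega$. They also pointed out that their constant degenerates as $\beta\to+\infty$, and asked whether the theory of $SBV$ functions can be avoided when $\Omega$ is Lipschitz.

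A small asymmetry says little about the eigenvalues. A ball from which a thin slab through the center has been removed is close to the ball in measure, but it vibrates like two half-balls. We address the stronger question of whether a set which is almost optimal for the first eigenvalue has almost the \emph{spectrum} of the ball, and at which rate. The answer depends on the gaps
\[
g_k:=\min\{1,\ \lambda_{k+1,\beta}(B)-\lambda_{k,\beta}(B)\}.
\]

\begin{theorem}\label{main}
Let $N\ge 2$, $\beta_0>0$ and $k\ge1$. There is a constant $C=C(N,\beta_0,k)$ such that, for every $\beta\in[\beta_0,+\infty]$ and every bounded open Lipschitz set $\Omega$ with $|\Omega|=|B|$,
\begin{equation}\label{half}
|\lambda_{k,\beta}(\Omega)-\lambda_{k,\beta}(B)|\le C\Big(\sqrt\delta+\delta+\frac{\delta^2}{\beta^2}\Big).
\end{equation}
If $g_k>0$, then also
\begin{equation}\label{linear}
\Big|\sum_{i=1}^k\big(\lambda_{i,\beta}(\Omega)-\lambda_{i,\beta}(B)\big)\Big|\le C\Big(\frac{\delta}{g_k}+\frac{\delta^2}{\beta^2}\Big).
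\end{equation}
For $\beta=+\infty$, both inequalities hold for every open set with $|\Omega|=|B|$.
\end{theorem}

When $\delta\le1$, the right-hand sides reduce to $C\sqrt\delta$ and $C\delta/g_k$. Subtracting \eqref{linear} for two values of $k$, we see that the sum over the indices of one multiple eigenvalue of the ball is controlled linearly by $\delta$. In particular, so is every simple eigenvalue. The powers $\frac12$ and $1$ are optimal, and neither the lower bound on $\beta$ nor the term $\delta^2/\beta^2$ can be removed (Section \ref{remarks}).

The linear estimate implies that the optimality of the ball survives perturbations of either sign which involve higher eigenvalues.

\begin{corollary}\label{functionals}
Let $\beta\ge\beta_0$ and $g_k>0$, and let $F\in C^2(\R^k)$ be bounded and symmetric. There is $\varepsilon_0=\varepsilon_0(N,\beta_0,k,F)>0$ such that, for $|\varepsilon|\le\varepsilon_0g_k$, balls are the only minimizers of
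\[
\lambda_{1,\beta}(\Omega)+\varepsilon F\big(\lambda_{1,\beta}(\Omega),\dots,\lambda_{k,\beta}(\Omega)\big)
\]
among bounded open Lipschitz sets of measure $|B|$.
\end{corollary}

Theorem \ref{main} rests on a strong form of the quantitative Faber-Krahn inequality. Let $u$ and $\varphi$ be nonnegative, $L^2$-normalized first eigenfunctions of $\Omega$ and $B$, extended by zero to $\R^N$. We choose $u$ supported in a single component of $\Omega$.

\begin{theorem}\label{strong}
There are $\delta_0,C>0$, depending only on $N$ and $\beta_0$, with the following property. If $\beta_0\le\beta<+\infty$ and $\delta\le\delta_0$, then, after a translation of $\Omega$,
\begin{gather}
\beta\int_{\partial\Omega}u^2\min\{|x-\nu|^2,1\}\,d\Hm\le C\delta,\label{Sbdry}\\
\int_{\R^N}|u^2-\varphi^2|\,dx\le C\sqrt\delta,\label{SL1}
\end{gather}
and for every bounded, Lipschitz, radial function $W$ on $\R^N$,
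\begin{equation}\label{Srad}
\Big|\int_{\R^N}(u^2-\varphi^2)W\,dx\Big|\le C\delta\,\big(\|W\|_\infty+\|\nabla W\|_\infty\big).
\end{equation}
\end{theorem}

For Dirichlet conditions, the sharp estimate of the asymmetry is due to Brasco, De Philippis and Velichkov \cite{BDV}, and an effective version was recently given by Guerra, Machado and Ramos \cite{GMR}. Allen, Kriventsov and Neumayer \cite{AKN1,AKN2} obtained sharp estimates for eigenfunctions and resolvents. The stability of higher Dirichlet eigenvalues was studied with non-optimal powers in \cite{BC,MP}, and was settled by Bucur, Lamboley, Nahon and Prunier \cite{BLNP}. Their paper is the closest to ours. It proves the case $\beta=+\infty$ of Theorem \ref{main}, with an explicit dependence on $k$ which we do not track, and it deduces statements like Corollary \ref{functionals}. Its proof goes through the Kohler-Jobin inequality and, for the linear estimate, the regularity theory of a vectorial free boundary problem.

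For finite $\beta$, further estimates of the asymmetry are in \cite{BGN,ABCMP}. Nitsch, Trombetti and Villone \cite{NTV} recently proved the sharp bound $\|u-\varphi\|_{L^2}^4\le C\delta$, with $C$ depending on $\beta$, and explained why the Dirichlet methods do not carry over. To our knowledge, no estimate of $|\lambda_{k,\beta}(\Omega)-\lambda_{k,\beta}(B)|$ by a power of $\delta$ was known for $k\ge2$ and finite $\beta$. Our argument treats all $\beta\ge\beta_0$ at once, so it also gives a new proof of the Dirichlet estimates.

\medskip
\noindent{\bf Strategy of the proof:}
\begin{itemize}
\item {\bf Step 1.} We write the argument of Bossel and Daners as an identity above each level of $u$. This gives an approximate differential equation for the rearrangement of $u$, which turns out to be proportional to $\varphi$ up to an error of order $\delta$.
\item {\bf Step 2.} By the inequality of Fusco and Julin \cite{FJ}, most level sets of $u$ are close to balls, normals included. We show that the centers of the outer ones agree up to $C\sqrt\delta$, and deduce Theorem \ref{strong}.
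\item {\bf Step 3.} If $\psi$ is an eigenfunction of $B$, we extend $\psi/\varphi$ to $\R^N$ and multiply it by $u$. The product solves \eqref{problem} up to an error of order $\sqrt\delta$. The errors in the energies, summed over an eigenspace of $B$, form an integral of a radial function against $u^2$. By \eqref{Srad} this is of order $\delta$.
\item {\bf Step 4.} We show that $\Omega$ has no other low eigenvalues, and conclude by linear algebra.
\end{itemize}

Several of these ideas have a history. The comparison in Step 1 is in the spirit of Chiti \cite{Ch}. Following a family of level sets to obtain sharp stability is an idea found in \cite{GGRT}; see also \cite{GMR}. The identity \eqref{local} below is a localized form of the ground state representation used in \cite{NTV}. Test functions of the form $u\psi/\varphi$ are those of Ashbaugh and Benguria \cite{AB}.

\section{The Robin eigenvalue problem}\label{prelim}

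Until the end of Step 4 we assume $\beta_0\le\beta<+\infty$ and drop $\beta$ from the notation. We set $\lambda=\lambda_1(B)$. The notation $A\lesssim A'$, or $A=O(A')$, means $|A|\le CA'$, where $C$ depends only on $N$, $\beta_0$ and, when higher eigenvalues are involved, their index. We write $A\approx A'$ if $A\lesssim A'\lesssim A$. By monotonicity in $\beta$, we have $\lambda_k(B)\approx1$. The ball of center $z$ and radius $r$ is $B_r(z)$, and $B_r=B_r(0)$. Finally,
\[
p(r)=\Hm(\partial B_r),\qquad \hat x=x/|x|,\qquad \cut{\xi}=\min\{|\xi|,1\}.
\]
Radial functions are identified with functions of $r=|x|$. We refer to \cite{AFP} for $BV$ functions and sets of finite perimeter.

\medskip
\noindent{\bf The Robin eigenvalues in a Lipschitz set.}
Let $(\cdot,\cdot)$ be the scalar product of $L^2$, and set
\[
\E(v,w)=\int_\Omega\nabla v\cdot\nabla w\,dx+\beta\int_{\partial\Omega}vw\,d\Hm,\qquad \E(v)=\E(v,v).
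\]
Functions in $H^1(\Omega)$ are extended by zero. Since $\lambda_1(\Omega)\ge\lambda$, we have $\|v\|_2^2\lesssim\E(v)$. The Sobolev inequality in $BV$ then gives
\begin{equation}\label{sob}
\|v\|_{\frac{2N}{N-1}}^2\lesssim|D(v|v|)|(\R^N)\le2\|v\|_2\|\nabla v\|_{L^2(\Omega)}+\int_{\partial\Omega}v^2\,d\Hm\lesssim\E(v).
\end{equation}
The eigenfunction $u$ is continuous on $\overline\Omega$ (see \cite{Ni}). Testing its equation with $uh^2$, where $h$ is Lipschitz, yields
\begin{equation}\label{gs}
\E(uh)=\lambda_1(\Omega)\int_\Omega u^2h^2\,dx+\int_\Omega u^2|\nabla h|^2dx.
\end{equation}

\begin{lemma}\label{apriori}
If $\delta\le1$, then $\|u\|_\infty\lesssim1$. For every value of $\delta$,
\begin{equation}\label{rough}
\lambda_k(\Omega)\le\lambda_1(\Omega)+\pi^2(k-1)^2\Big(\sqrt{\lambda_1(\Omega)}+\frac{\lambda_1(\Omega)}{2\beta}\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $u^{2m-1}$, $m\ge1$, gives $\E(u^m)\le m\lambda_1(\Omega)\|u^m\|_2^2$. The first claim follows from \eqref{sob} by Moser iteration.

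The function $f(s)=\int_{\{x_1=s\}}u^2d\Hm$ is bounded a.e.\ by $\frac12|Du^2|(\R^N)$, hence by the expression $K$ in the large parentheses in \eqref{rough}. Let $\Phi(s)=\int_{-\infty}^sf$ and $h=\chi(\Phi(x_1))$. Then
\[
\int_\Omega u^2h^2dx=\int_0^1\chi^2,\qquad\int_\Omega u^2|\nabla h|^2dx\le K^2\int_0^1(\chi')^2.
\]
Let $\chi$ vary in the span of $\cos(j\pi\,\cdot)$, $0\le j<k$, and use \eqref{gs} and the min-max principle.
\end{proof}

\noindent{\bf The Robin eigenfunctions on the ball.}
The function $\varphi$ is radial and decreasing. On $\overline B$ we set
\[
q=-\frac{\varphi'}{\varphi},\qquad a(x)=q(|x|)\hat x,\qquad L\zeta=\Delta\zeta-2a\cdot\nabla\zeta=\varphi^{-2}\operatorname{div}(\varphi^2\nabla\zeta).
\]
Then $q(1)=\beta$ and $\operatorname{div}a=\lambda+|a|^2$. Integrating this equation, and the equation of $\varphi$, over $B_r$ gives
\begin{equation}\label{ballid}
\int_{B_r}q^2dx=q(r)p(r)-\lambda|B_r|,\qquad\lambda\int_{B_r}\varphi\,dx=q(r)\varphi(r)p(r).
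\end{equation}

\begin{lemma}\label{ball}
The function $q(r)/r$ is increasing, and for $0<r\le1$,
\begin{equation}\label{qphi}
\beta-q(r)\ge\beta(1-r),\qquad q(r)\varphi(r)\approx r,\qquad\varphi(r)\approx\frac1\beta+1-r.
\end{equation}
\end{lemma}

\begin{proof}
Let $j_n$ be the positive zeros of the Bessel function $J_{N/2-1}$, so that $\lambda<j_1^2$. By a classical expansion \cite[\S15.41]{Wa},
\[
q(r)=\sqrt\lambda\,\frac{J_{N/2}(\sqrt\lambda r)}{J_{N/2-1}(\sqrt\lambda r)}=\sum_{n\ge1}\frac{2\lambda r}{j_n^2-\lambda r^2}.
\]
Thus $q(r)/r$ increases, and $q(r)\le\beta r$. The mean of $\varphi$ on $B_r$ lies between its mean on $B$, which is at least $(|B|\|\varphi\|_\infty)^{-1}$, and $\|\varphi\|_\infty\lesssim1$. Hence $q\varphi\approx r$ by \eqref{ballid}. In particular $\varphi(1)\approx1/\beta$, and we integrate $-\varphi'=q\varphi$ from $r$ to $1$.
\end{proof}

Let $\psi_1=\varphi,\psi_2,\dots$ be an orthonormal basis of eigenfunctions of $B$ with separated variables. Set $\mu_i=\lambda_i(B)-\lambda$ and $h_i=\psi_i/\varphi$. Then
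\begin{equation}\label{heq}
Lh_i+\mu_ih_i=0\ \text{ in }\overline B,\qquad\partial_rh_i=0\ \text{ on }\partial B.
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $[1,\frac54]$ and to $0$ on $[\frac32,\infty)$. We extend $h_i$ by reflection: $h_i(x)=\chi(|x|)h_i((2-|x|)\hat x)$ for $1<|x|<\frac32$, and $h_i(x)=0$ for $|x|\ge\frac32$. This extension is linear and commutes with rotations. The third derivatives of $h_i$ need not be bounded uniformly in $\beta$, but the following estimate will be enough.

\begin{lemma}\label{quot}
We have $\|h_i\|_{C^2(\R^N)}\lesssim1$, and for $x\in\R^N$ and $Y\in\overline B$,
\begin{equation}\label{third}
|\Delta h_i(x)-\Delta h_i(Y)|\lesssim\big(1+q(|Y|)\big)\cut{x-Y}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi_i=f(r)\Theta(\hat x)$, where $\Theta$ is a normalized spherical harmonic of degree $\ell$ and $f$ is a multiple of $r^{1-N/2}J_{\ell+N/2-1}(\sqrt{\lambda_i(B)}\,r)$. Since $\ell(\ell+N-2)\le\lambda_i(B)\approx1$, the derivatives of $\psi_i$ and $\varphi$ of order at most three are $O(1)$ on $\overline B$. The same therefore holds for $h_i$ on $B_{1/2}$.

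Let $\frac12\le r\le1$ and $A=f/\varphi$. From $f(1)=-f'(1)/\beta$ and \eqref{qphi} we get $|f|\lesssim\frac1\beta+1-r$, so $|A|\lesssim1$. By \eqref{heq},
\[
(r^{N-1}\varphi^2A')'=r^{N-1}\varphi^2VA,\qquad A'(1)=0,\qquad V=\frac{\ell(\ell+N-2)}{r^2}-\mu_i.
\]
As $\varphi$ decreases, integration from $r$ to $1$ gives $|A'|\lesssim1-r$. On this interval $1\lesssim q\approx(\frac1\beta+1-r)^{-1}$ and $|q'|\lesssim q^2$. The equation $A''=(2q-\frac{N-1}r)A'+VA$ and its derivative then give $|A''|\lesssim1$ and $|A'''|\lesssim q$.

Since $A'(1)=0$, the extension is of class $C^2$ with $\|h_i\|_{C^2}\lesssim1$. Moreover $|D^3h_i|\lesssim1+1/d$ off $\partial B$, where $d(x)=\frac1\beta+\big||x|-1\big|$. If $|x-Y|\le d(Y)/2$, then $d\ge d(Y)/2$ on the segment $[x,Y]$, and we integrate along it. Otherwise we use that $\Delta h_i$ is bounded. In both cases the left-hand side of \eqref{third} is $\lesssim(1+1/d(Y))\cut{x-Y}$, and $1+1/d(Y)\lesssim1+q(|Y|)$.
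\end{proof}

\noindent{\bf The strong isoperimetric inequality.}
Let $E$ be a bounded set of finite perimeter with $|E|=|B_r|$, and let $D(E)=\Per(E)-p(r)$. Fusco and Julin \cite[Theorem 1.1]{FJ} proved that there is $z\in\R^N$ with
\begin{equation}\label{FJ}
\int_{\partial^*E}\Big|\nu_E-\frac{x-z}{|x-z|}\Big|^2d\Hm\le C(N)D(E).
\end{equation}
We shall use this through the quantity
\[
\X(E,z)=\int_{\partial^*E}\cut{x-z-r\nu_E}^2d\Hm+\int_{E\Delta B_r(z)}\big\langle|x-z|-r\big\rangle\,dx.
\]

\begin{lemma}\label{sets}
Let $\frac18\le r\le1$. There is $z$ such that $\X(E,z)\lesssim D(E)$. Moreover, for all $z,z'\in\R^N$,
\begin{equation}\label{move}
|E\Delta B_r(z)|^2\lesssim\X(E,z),\qquad\X(E,z')\lesssim\X(E,z)+\Per(E)\cut{z-z'}^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{FJ} holds with $z=0$. The divergence theorem and $|E|=|B_r|$ give
\[
\int_{\partial^*E}(1-\nu_E\cdot\hat x)\,d\Hm=\Per(E)-\int_E\frac{N-1}{|x|}dx=D(E)+(N-1)\int_{E\Delta B_r}\Big|\frac1{|x|}-\frac1r\Big|dx.
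\]
The left-hand side is $O(D(E))$. Hence
\[
\int_{E\Delta B_r}\big\langle|x|-r\big\rangle\Big(1+\frac1{|x|}\Big)dx\lesssim D(E).
\]
The divergence of the field $\cut{|x|-r}^2\hat x$ is bounded by a multiple of this integrand, and has zero integral over $B_r$. Thus $\int_{\partial^*E}\cut{|x|-r}^2\nu_E\cdot\hat x\,d\Hm\lesssim D(E)$. By \eqref{FJ} we may replace $\nu_E\cdot\hat x$ by $1$. Since $\cut{x-r\nu_E}\le\cut{|x|-r}+|\hat x-\nu_E|$, we obtain $\X(E,0)\lesssim D(E)$.

For $0<s\le1$ we have $|E\Delta B_r(z)|\lesssim s+\X(E,z)/s$, and $|E\Delta B_r(z)|\lesssim1$ in any case. This gives the first inequality in \eqref{move}. For the second, the surface term is handled by the triangle inequality. The volume term of $\X(E,z')$ is at most
\[
\X(E,z)+\cut{z-z'}\big(|E\Delta B_r(z)|+|B_r(z)\Delta B_r(z')|\big),
\]
and we conclude by the first inequality and $\Per(E)\gtrsim1$.
\end{proof}

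\noindent{\bf Analysis of the level sets.}
In the component $\Omega_0$ where it is positive, $u$ is analytic and nonconstant. Hence its level sets and its critical set in $\Omega_0$ are negligible. For $t\ge0$ let $U_t=\{x\in\Omega:u(x)>t\}$, and define $r(t)$ by $|B_{r(t)}|=|U_t|$. The function $r$ is continuous and nonincreasing. Let $y$ be the radially decreasing rearrangement of $u$, so that $\{y>t\}=B_{r(t)}$ and $r(y(s))=s$ for $0<s<r(0)$. We set
\[
G(t)=t\,q(r(t)),\qquad\text{and, in }\Omega_0,\qquad\rho=r(u),\quad\nu=-\frac{\nabla u}{|\nabla u|}.
\]
The restriction of $\rho$ to $U_t$ has the same distribution as $|x|$ on $B_{r(t)}$.

For a.e.\ $t>0$ the set $U_t$ has finite perimeter. Up to a null set, its reduced boundary consists of $\Omega\cap\{u=t\}$ and $\partial\Omega\cap\{u>t\}$, and its outer normal is $\nu$ on both parts. Call the areas of these parts $\Pin(t)$ and $\Pex(t)$, and set
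\[
D(t)=D(U_t)=\Pin(t)+\Pex(t)-p(r(t))\ge0.
\]

\begin{proposition}\label{identity}
For $t\ge0$ let
\begin{align*}
I(t)&=\int_{U_t}\big(|\nabla u|-G(u)\big)^2dx+2\int_t^\infty\Big(G(s)D(s)+s\big(\beta-q(r(s))\big)\Pex(s)\Big)ds,\\
Z(t)&=tG(t)p(r(t))-\lambda t\int_{U_t}u\,dx.
\end{align*}
Then
\begin{equation}\label{id}
I(t)=\delta\int_\Omega u(u-t)_+dx+Z(t)+\beta t\int_t^\infty\Pex(s)\,ds.
\end{equation}
In particular $0\le I(t)\le I(0)=\delta$.
\end{proposition}

\begin{proof}
Testing the equation with $(u-t)_+$ gives
\[
\int_{U_t}|\nabla u|^2dx=(\lambda+\delta)\int_\Omega u(u-t)_+dx-\beta\int_t^\infty(2s-t)\Pex(s)\,ds.
\]
The coarea formula gives
\[
2\int_{U_t}G(u)|\nabla u|\,dx=2\int_t^\infty G(s)\big(D(s)+p(r(s))-\Pex(s)\big)ds.
\]
By \eqref{ballid}, $\int_{U_s}q(\rho)^2dx=q(r(s))p(r(s))-\lambda|U_s|$. Writing $u^2=t^2+\int_t^u2s\,ds$ on $U_t$, we get
\[
\int_{U_t}G(u)^2dx=tG(t)p(r(t))+2\int_t^\infty G(s)p(r(s))\,ds-\lambda\int_{U_t}u^2dx.
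\]
Add the first and third identities and subtract the second.
\end{proof}

By \eqref{qphi}, the equality $I(0)=\delta$ implies
\begin{equation}\label{ext}
2\beta\int_0^\infty s\,(1-r(s))\Pex(s)\,ds\le\delta.
\end{equation}
We shall also use repeatedly that
\begin{equation}\label{square}
|\nabla u|^2+G(u)^2=\big(|\nabla u|-G(u)\big)^2+2G(u)|\nabla u|.
\end{equation}

\section{Proof of the main results}

If $\delta=0$, then $\Omega$ is a ball and there is nothing to prove. We assume $0<\delta\le\delta_0$, where $\delta_0\le1$ will be decreased finitely many times. It depends only on $N$ and $\beta_0$ in Steps 1 and 2, and also on $k$ afterwards.

\medskip
\noindent{\bf Step 1.} We compare the rearrangement $y$ with $\varphi$.

\begin{lemma}\label{profile}
There are $\kappa\approx1$ and $C_1\approx1$ such that
\begin{equation}\label{prof}
\int_{1/8}^1|y-\kappa\varphi|\,dr\lesssim\delta,\qquad y(\tfrac18)-y(\tfrac14)\gtrsim1.
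\end{equation}
Moreover $G(t)\lesssim1$ for all $t$, and $G(t)\approx1$ whenever $\frac18\le r(t)\le1-C_1\sqrt\delta$.
\end{lemma}

\begin{proof}
By \eqref{id}, $|Z(t)|\le\delta+\beta t\int_t^\infty\Pex$. We combine this with \eqref{ext}, using the monotonicity of $r$ for the first bound below and Fubini's theorem for the second:
\begin{equation}\label{Zbound}
|Z(t)|\le\frac{2\delta}{1-r(t)},\qquad\int_0^{r(0)}|Z(y(r))|\,dr\le\delta+\beta\int_0^\infty s(1-r(s))\Pex(s)\,ds\le2\delta.
\end{equation}
Identity \eqref{id} also gives
\[
Z(t)\le\delta-\delta\int_\Omega u(u-t)_+dx\le\delta t\int_\Omega u\,dx.
\]
Thus $G(t)p(r(t))\lesssim1$, which bounds $G(t)$ when $r(t)\ge\frac12$. When $r(t)<\frac12$, we have $G(t)\lesssim1$ by Lemmas \ref{apriori} and \ref{ball}.

Let $\gamma(r)=\int_{B_r}y\big/\int_{B_r}\varphi$. As in the proof of Lemma \ref{ball}, the means of $y$ and $\varphi$ on $B_r$ are comparable to $1$, so $\gamma\approx1$. By \eqref{ballid},
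\begin{equation}\label{Zgamma}
Z(t)=q\,p\,t\,(t-\gamma\varphi),\quad\text{with $q,p,\gamma,\varphi$ evaluated at }r(t).
\end{equation}
So either $t$ is close to $\gamma\varphi$ or it is close to $0$. We exclude the second possibility by continuity.

Fix $r_0\le\frac18$, $r_0\approx1$, with $\|u\|_\infty^2|B_{r_0}|\le\frac12$. Since $\|y\|_2=1$, we have $y(r_0)^2|B|\ge\frac12$. For a large constant $M$, define $r_*$ by $(1-r_*)\varphi(r_*)=M\delta$. By \eqref{qphi}, $1-r_*\le C_1\sqrt\delta$ with $C_1$ depending also on $M$, and we may assume $r_*>\frac12$.

The set $T=\{t>0:r_0\le r(t)\le r_*\}$ is an interval containing $y(r_0)$. The function $\theta(t)=t/(\gamma\varphi)(r(t))$ is continuous on $T$, and $\theta(y(r_0))\gtrsim1$. By \eqref{qphi}, \eqref{Zbound} and \eqref{Zgamma},
\[
\theta|\theta-1|\lesssim\frac{\delta}{(1-r(t))\varphi(r(t))}\le\frac1M\qquad\text{on }T.
\]
Fixing $M$ large enough, we conclude that $\frac12\le\theta\le\frac32$ on $T$. In particular $T$ stays away from $t=0$, so $r(0)>r_*$. Also $y\approx\varphi$ on $[r_0,r_*]$, and $G\approx1$ on $T$.

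For $r\in[r_0,r_*]$, \eqref{Zgamma} now gives $|y-\gamma\varphi|\lesssim|Z(y(r))|$. Since $\gamma'=p\,(y-\gamma\varphi)/\int_{B_r}\varphi$, the variation of $\gamma$ on $[r_0,r_*]$ is $O(\delta)$ by \eqref{Zbound}. With $\kappa=\gamma(r_0)$ we obtain
\[
\int_{r_0}^{r_*}|y-\kappa\varphi|\,dr\lesssim\delta,\qquad|y-\kappa\varphi|\lesssim\delta\ \text{ on }[r_0,\tfrac12].
\]
The second bound and $|\varphi'|\approx r$ give $y(\frac18)-y(\frac14)\gtrsim1$. On $[r_*,1]$, both $y$ and $\varphi$ are $O(\varphi(r_*))$. This interval therefore contributes $O((1-r_*)\varphi(r_*))=O(\delta)$ to the integral in \eqref{prof}.
\end{proof}

\noindent{\bf Step 2.} We have $\int_0^\infty GD\,dt\le\delta$. By Lemma \ref{profile} there is a level $t_1$ with $\frac18\le r(t_1)\le\frac14$ and $D(t_1)\lesssim\delta$. Using Lemma \ref{sets}, we translate $\Omega$ so that
\begin{equation}\label{t1}
\X(U_{t_1},0)\lesssim\delta,\qquad\text{and hence}\qquad|U_{t_1}\setminus B_{1/3}|\lesssim\delta.
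\end{equation}
The next lemma shows that the origin is a good center for all lower levels.

\begin{lemma}\label{center}
For a.e.\ $t\in(0,t_1)$ we have $\X(U_t,0)\lesssim D(t)+\delta$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $\overline B_4$. For $0<t\le t_1$ set
\[
b(t)=\frac1{|U_t|}\int_{U_t}\Pi(x)\,dx.
\]
By \eqref{t1} and \eqref{move}, $|b(t_1)|\lesssim\sqrt\delta$. We claim that for a.e.\ $t<t_1$,
\begin{equation}\label{claim}
\X(U_t,b(t))+\int_{\partial^*U_t}|\Pi(x)-b(t)-r(t)\nu|^2d\Hm\lesssim D(t).
\end{equation}
The left-hand side is always $O(1+D(t))$, so we may assume that $D(t)$ is below a small constant. Let $z$ be given by Lemma \ref{sets} for $U_t$. The sets $U_{t_1}\subset U_t$ are close in measure to $B_{r(t_1)}$ and $B_{r(t)}(z)$ respectively. These balls must therefore meet, and $|z|\le2$. Hence $\Pi$ is the identity on $\overline B_{r(t)}(z)$. It follows that
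\[
|b(t)-z|\lesssim|U_t\Delta B_{r(t)}(z)|\lesssim\sqrt{D(t)},\qquad|\Pi(x)-z-r(t)\nu|\lesssim\cut{x-z-r(t)\nu}.
\]
Together with \eqref{move}, this proves \eqref{claim}.

We now estimate $b(t)$. The functions $t\mapsto|U_t|$ and $t\mapsto\int_{U_t}\Pi$ are continuous and of bounded variation. The rule for differentiating a quotient gives
\begin{equation}\label{drift}
b(t)-b(t_1)=\int_{\{t<u\le t_1\}}\frac{e+\rho\nu}{|B|\rho^N}\,dx,\qquad e=\Pi(x)-b(u)-\rho\nu.
\end{equation}
The integrand is bounded, so the region where $\rho>1-C_1\sqrt\delta$ contributes $O(\sqrt\delta)$. Let $S$ be the rest of the domain of integration. It has the form $\{u\in J\}$ for an interval $J$ on which $G\approx1$. By \eqref{square}, the coarea formula and \eqref{claim},
\[
\int_S|e|^2dx\lesssim\int_S\big(|\nabla u|-G(u)\big)^2dx+\int_JG(s)D(s)\,ds\lesssim\delta.
\]
For the other term in \eqref{drift}, we use $I(0)=\delta$ and the coarea formula:
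\begin{align*}
\int_S\rho^{1-N}\nu\,dx&=\int_S\frac{\rho^{1-N}}{G(u)}|\nabla u|\,\nu\,dx+O(\sqrt\delta)\\
&=\int_J\frac{r(s)^{1-N}}{G(s)}\Big(\int_{\Omega\cap\{u=s\}}\nu\,d\Hm\Big)ds+O(\sqrt\delta).
\end{align*}
Since $\int_{\partial^*U_s}\nu\,d\Hm=0$, the inner integral has length at most $\Pex(s)$. On $J$ we have $\beta s(1-r(s))\ge G(s)(1-r(s))\gtrsim\sqrt\delta$. Hence $\int_J\Pex\,ds\lesssim\sqrt\delta$ by \eqref{ext}.

Thus $|b(t)|\lesssim\sqrt\delta$ for all $t\le t_1$. The lemma follows from \eqref{claim} and \eqref{move}.
\end{proof}

For $t\le t_1$ we have $r(t)\ge\frac18$, so $t\lesssim G(t)\lesssim1$. Lemma \ref{center} therefore gives
\begin{equation}\label{levels}
\int_0^{t_1}\big(t+G(t)\big)\X(U_t,0)\,dt\lesssim\delta.
\end{equation}

\begin{proposition}\label{grad}
In this position of $\Omega$, the estimates \eqref{Sbdry}, \eqref{SL1} and \eqref{Srad} hold. In addition,
\begin{gather}
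\int_{\Omega_0\setminus B_{1/2}}\big(u^2+G(u)^2+|\nabla u|^2\big)\cut{x-\rho\nu}^2dx\lesssim\delta,\label{outer}\\
\int_{\Omega\cap B_{1/2}}|\nabla u+ua|^2dx\lesssim\delta.\label{inner}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Proof of \eqref{Sbdry}.} The left-hand side equals
\[
\int_0^\infty2t\int_{\partial\Omega\cap\{u>t\}}\beta\cut{x-\nu}^2d\Hm dt.
\]
Write $r=r(t)$ and $q=q(r)$. For $t>t_1$, \eqref{qphi} gives $\beta\le\frac43(\beta-q)$. For $t\le t_1$ we use
\[
\beta\cut{x-\nu}^2\le2q\cut{x-r\nu}^2+2q(1-r)^2+\beta-q\le2q\cut{x-r\nu}^2+3(\beta-q).
\]
The estimate follows from \eqref{levels} and $I(0)=\delta$.

\smallskip
\emph{Proof of \eqref{outer}.} On $\{0<u\le t_1\}$ we have $u\lesssim G(u)$, and we apply \eqref{square}, the coarea formula and \eqref{levels}. The set $U_{t_1}\setminus B_{1/2}$ has measure $O(\delta)$, and the integrand there is $\lesssim1+(|\nabla u|-G(u))^2$.

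\smallskip
\emph{Radial functions vanishing near the origin.} Let $W$ be radial, with $\|W\|_\infty+\|\nabla W\|_\infty\lesssim1$ and $W=0$ on $B_{1/3}$. Since $|U_t|=|B_{r(t)}|$, for $t\le t_1$ we have
\[
\Big|\int_{U_t}W-\int_{B_{r(t)}}W\Big|\le\int_{U_t\Delta B_{r(t)}}|W(x)-W(r(t))|\,dx\lesssim\X(U_t,0).
\]
For $t>t_1$ the same difference is $O(\delta)$, by \eqref{t1}. Multiply by $2t$ and integrate over $(0,\|u\|_\infty)$. Using \eqref{levels} and then \eqref{prof}, we get
\begin{equation}\label{annular}
\int_\Omega u^2W\,dx=\int_By^2W\,dx+O(\delta)=\kappa^2\int_B\varphi^2W\,dx+O(\delta).
\end{equation}

\smallskip
\emph{Proof of \eqref{inner}.} Let $\zeta\in C^2_c(B_{2/3})$. Test the equation of $u$ with $\zeta u$, integrate by parts the terms containing $u\nabla u$, and use $\operatorname{div}a=\lambda+|a|^2$. This gives
\begin{equation}\label{local}
\begin{split}
\int_\Omega\zeta|\nabla u+ua|^2dx={}&\frac12\int_\Omega u^2L\zeta\,dx+\delta\int_\Omega\zeta u^2dx\\
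&-\int_{\partial\Omega}u^2\Big(\zeta(\beta-a\cdot\nu)+\frac12\partial_\nu\zeta\Big)d\Hm.
\end{split}
\end{equation}
On $\partial\Omega\cap B_{2/3}$ we have $|x-\nu|\ge\frac13$, so \eqref{Sbdry} implies
\begin{equation}\label{holes}
\beta\int_{\partial\Omega\cap B_{2/3}}u^2d\Hm\lesssim\delta.
\end{equation}
The last two terms of \eqref{local} are therefore $O(\delta\|\zeta\|_{C^1})$. Take for $\zeta$ a fixed smooth, radial, nonnegative function equal to $1$ on $B_{1/2}$. Then \eqref{annular} applies to $W=L\zeta$, and $\int_B\varphi^2L\zeta\,dx=0$. This proves \eqref{inner}.

\smallskip
\emph{Proof of \eqref{Srad}.} Let $W$ be radial with $\|W\|_\infty+\|\nabla W\|_\infty\le1$. Define a radial function $\zeta_0$ by
\[
\zeta_0(0)=0,\qquad r^{N-1}\varphi^2\zeta_0'(r)=\int_0^rs^{N-1}\varphi^2W\,ds.
\]
Then $L\zeta_0=W$ and $\|\zeta_0\|_{C^2(B_{1/2})}\lesssim1$. Let $\eta\in C_c^\infty(B_{1/2})$ be a fixed radial function equal to $1$ on $B_{1/3}$. By \eqref{local} and \eqref{inner}, $\int_\Omega u^2L(\eta\zeta_0)\,dx=O(\delta)$, while $\int_B\varphi^2L(\eta\zeta_0)\,dx=0$. Estimate \eqref{annular} applies to
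\[
W-L(\eta\zeta_0)=(1-\eta)W-2\nabla\eta\cdot\nabla\zeta_0-\zeta_0L\eta.
\]
Hence $\int u^2W=\kappa^2\int\varphi^2W+O(\delta)$. The choice $W=1$ gives $\kappa^2=1+O(\delta)$, and \eqref{Srad} follows.

\smallskip
\emph{Proof of \eqref{SL1}.} By \eqref{t1}, \eqref{move} and \eqref{levels},
\[
\int_{\R^N\setminus B_{1/3}}|u^2-y^2|\,dx\le\int_0^{t_1}2t\,|U_t\Delta B_{r(t)}|\,dt+C\delta\lesssim\sqrt\delta.
\]
By \eqref{prof} and $\kappa^2=1+O(\delta)$, we may replace $y$ by $\varphi$ in this estimate. The function $f=u^2/\varphi^2$ belongs to $BV(B_{1/2})$, with $\nabla f=2u(\nabla u+ua)/\varphi^2$ in $\Omega\cap B_{1/2}$. By \eqref{inner} and \eqref{holes}, $|Df|(B_{1/2})\lesssim\sqrt\delta$. We have just seen that $\|f-1\|_{L^1(B_{1/2}\setminus B_{1/3})}\lesssim\sqrt\delta$. The Poincar\'e inequality in $BV$ extends this bound to $B_{1/2}$.
\end{proof}

This proves Theorem \ref{strong}.

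\medskip
\noindent{\bf Step 3.} Set $w_i=uh_i\in H^1(\Omega)$ and
\[
R_i(v)=\E(w_i,v)-\lambda_i(B)(w_i,v),\qquad v\in H^1(\Omega).
\]
We have $\E(w_i)\lesssim1$ by \eqref{gs}. Extend $\psi_i$ by zero, so that $\psi_i=\varphi h_i$ on $\R^N$. From \eqref{SL1} and $(u-\varphi)^2\le|u^2-\varphi^2|$ we get
\begin{equation}\label{gram}
(w_i,w_j)=(\psi_i,\psi_j)+O(\sqrt\delta),\qquad\|w_i-\psi_i\|_2\lesssim\delta^{1/4}.
\end{equation}

\begin{proposition}\label{quasi}
For every $v\in H^1(\Omega)$,
\begin{equation}\label{res}
|R_i(v)|\lesssim\sqrt\delta\,\E(v)^{1/2}.
\end{equation}
If $g_k>0$, then
\begin{equation}\label{trace}
\sum_{i=1}^kR_i(w_i)=O(\delta).
\end{equation}
\end{proposition}

\begin{proof}
Write $h=h_i$ and $\mu=\mu_i$. Testing the equation of $u$ with $hv$ gives
\[
\E(uh,v)-\lambda_1(\Omega)(uh,v)=\int_\Omega(u\nabla v-v\nabla u)\cdot\nabla h\,dx.
\]
After an integration by parts,
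\[
R_i(v)=\delta(w_i,v)-\int_\Omega Hv\,dx+\int_{\partial\Omega}uv\,\partial_\nu h\,d\Hm,\qquad H=u(\Delta h+\mu h)+2\nabla u\cdot\nabla h.
\]

For a.e.\ $x\in\partial\Omega$, regard $\nu=\nu(x)$ as a point of $\partial B$. By \eqref{heq}, $\nu\cdot\nabla h(\nu)=0$, so $|\partial_\nu h(x)|\lesssim\cut{x-\nu}$. By \eqref{Sbdry}, the boundary term is $O(\sqrt\delta\,\E(v)^{1/2})$.

It remains to show that $\|H\|_2^2\lesssim\delta$. Outside $\Omega_0$ we have $H=0$. In $\Omega\cap B_{1/2}$, \eqref{heq} gives $H=2(\nabla u+ua)\cdot\nabla h$, and \eqref{inner} applies. For a.e.\ $x\in\Omega_0\setminus B_{1/2}$, we evaluate \eqref{heq} at the point $Y=\rho\nu\in\overline B$ instead of $x$:
\[
u(x)\,(\Delta h+\mu h)(Y)=2G(u)\,\nu\cdot\nabla h(Y).
\]
Since $\nabla u=-|\nabla u|\nu$, it follows that
\begin{align*}
H(x)={}&u\big[(\Delta h+\mu h)(x)-(\Delta h+\mu h)(Y)\big]+2\nabla u\cdot\big[\nabla h(x)-\nabla h(Y)\big]\\
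&+2\big(G(u)-|\nabla u|\big)\nu\cdot\nabla h(Y).
\end{align*}
Now $u\,q(|Y|)=G(u)$, so Lemma \ref{quot} gives
\[
|H|\lesssim\big(u+G(u)+|\nabla u|\big)\cut{x-\rho\nu}+\big||\nabla u|-G(u)\big|.
\]
Estimate \eqref{res} follows from \eqref{outer} and $I(0)=\delta$.

By \eqref{gs},
\[
\sum_{i=1}^kR_i(w_i)=\int_\Omega u^2W\,dx+O(\delta),\qquad W=\sum_{i=1}^k\big(|\nabla h_i|^2-\mu_ih_i^2\big).
\]
If $g_k>0$, the sum runs over complete eigenspaces of $B$. It does not depend on the orthonormal bases chosen in these spaces, and rotations map such bases to one another. Hence $W$ is radial. By Lemma \ref{quot}, $\|W\|_\infty+\|\nabla W\|_\infty\lesssim1$, and by \eqref{heq}, $\int_B\varphi^2W\,dx=0$. Thus \eqref{trace} follows from \eqref{Srad}.
\end{proof}

\noindent{\bf Step 4.} Let $v_1,v_2,\dots$ be an orthonormal basis of eigenfunctions of $\Omega$, and let $V_k$ be the span of the first $k$.

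\smallskip
\emph{Upper bound in \eqref{half}.} Let $w=\sum_{i\le k}\xi_iw_i$ with $|\xi|=1$. By \eqref{gram} and \eqref{res},
\[
\|w\|_2^2=1+O(\sqrt\delta),\qquad\E(w)=\sum_{i\le k}\xi_i^2\lambda_i(B)+O(\sqrt\delta).
\]
The min-max principle gives $\lambda_k(\Omega)\le\lambda_k(B)+C\sqrt\delta$.

\smallskip
\emph{Lower bound in \eqref{half}.} Let $v\in V_k$ with $\|v\|_2=1$. By the upper bound, $\E(v)\lesssim1$. By \eqref{sob}, $v|v|$ is bounded in $BV$. The inequality $|s-s'|^2\le2\big|s|s|-s'|s'|\big|$ then shows that $v|_B$ lies in a compact subset of $L^2(B)$ which depends only on $N,\beta_0,k$. Cover this subset by finitely many balls of radius $\frac1{16}$ with centers $\zeta\in C_c^\infty(B)$. For each center,
\[
\sum_{i>K}(\zeta,\psi_i)^2\le\frac1{\lambda_{K+1,\beta_0}(B)}\int_B|\nabla\zeta|^2dx.
\]
So there is $K=K(N,\beta_0,k)\ge k$ such that $\sum_{i>K}(v,\psi_i)^2\le\frac1{64}$.

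Next, $\int_{B\setminus\Omega}\varphi^2dx\lesssim\sqrt\delta$ by \eqref{SL1}, and $\varphi\gtrsim1-|x|$. Hence $|\Omega\setminus B|=|B\setminus\Omega|\lesssim\delta^{1/6}$. By \eqref{sob} and H\"older's inequality, $\int_{\Omega\setminus B}v^2dx\lesssim\delta^{1/(6N)}$. Using \eqref{gram} for the indices up to $K$, we conclude that for $\delta_0$ small,
\[
\sum_{i\le K}(v,w_i)^2\ge\frac12\qquad\text{for all }v\in V_k\text{ with }\|v\|_2=1.
\]
Choose such a $v$ orthogonal to $w_1,\dots,w_{k-1}$. Then there are indices $j\le k\le i\le K$ with $|(v_j,w_i)|\gtrsim1$. Since $R_i(v_j)=(\lambda_j(\Omega)-\lambda_i(B))(w_i,v_j)$, estimate \eqref{res} gives
\[
\lambda_k(\Omega)\ge\lambda_j(\Omega)\ge\lambda_i(B)-C\sqrt\delta\ge\lambda_k(B)-C\sqrt\delta.
\]

\smallskip
\emph{Proof of \eqref{linear}.} Let $c>0$ be a small constant depending on $N,\beta_0,k$. If $\sqrt\delta>cg_k$, then $\sqrt\delta\lesssim\delta/g_k$ and \eqref{linear} follows from the bounds just proved. Assume $\sqrt\delta\le cg_k$. The lower bound for the index $k+1$ gives $\lambda_{k+1}(\Omega)\ge\lambda_k(B)+g_k/2$.

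For $i\le k$, write $w_i=w_i'+w_i''$ with $w_i'\in V_k$ and $w_i''\perp V_k$. Then
\[
R_i(w_i'')=\E(w_i'')-\lambda_i(B)\|w_i''\|_2^2\ge\Big(1-\frac{\lambda_k(B)}{\lambda_{k+1}(\Omega)}\Big)\E(w_i'')\gtrsim g_k\,\E(w_i'').
\]
By \eqref{res},
\begin{equation}\label{tail}
\E(w_i'')\lesssim\frac\delta{g_k^2},\qquad|R_i(w_i'')|\lesssim\frac\delta{g_k}.
\end{equation}
Consider the $k\times k$ matrices
\[
\Gamma_{ij}=(w_i',w_j'),\qquad\mathsf A_{ij}=\E(w_i',w_j'),\qquad\mathsf R_{ij}=R_i(w_j'),\qquad\Lambda=\operatorname{diag}(\lambda_i(B)).
\]
We have $\mathsf A=\Lambda\Gamma+\mathsf R$ and $\mathsf R=O(\sqrt\delta)$. By \eqref{gram} and \eqref{tail}, $\Gamma=\mathrm{Id}+O(\sqrt\delta+\delta/g_k^2)$. For $c$ small, the $w_i'$ therefore form a basis of $V_k$, and
\[
\sum_{i\le k}\lambda_i(\Omega)=\operatorname{tr}(\mathsf A\Gamma^{-1})=\sum_{i\le k}\lambda_i(B)+\operatorname{tr}\mathsf R+O\Big(\delta+\frac{\delta^{3/2}}{g_k^2}\Big).
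\]
The last term is $O(\delta/g_k)$. By \eqref{trace} and \eqref{tail}, so is $\operatorname{tr}\mathsf R=\sum_iR_i(w_i)-\sum_iR_i(w_i'')$. This proves \eqref{linear} for $\delta\le\delta_0$.

\smallskip
\emph{Large deficits.} If $\delta>\delta_0$, then \eqref{rough} gives $\lambda_k(\Omega)+\lambda_k(B)\lesssim\delta+\delta^2/\beta^2$. Both \eqref{half} and \eqref{linear} follow.

\smallskip
\emph{The Dirichlet case.} On a bounded Lipschitz set, $\lambda_{k,\beta}\to\lambda_{k,\infty}$ as $\beta\to+\infty$. Since the constants do not depend on $\beta\ge\beta_0$, both inequalities pass to the limit. An arbitrary open set of measure $|B|$ can be exhausted by bounded smooth open sets, whose Dirichlet eigenvalues converge to its own. We rescale these sets to measure $|B|$ and pass to the limit again. Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{functionals}]
Write $F(\Omega)$ for the value of $F$ at the first $k$ eigenvalues of $\Omega$. It suffices to show that $|F(\Omega)-F(B)|\le C\delta/g_k$. For $\delta>1$ this holds because $F$ is bounded.

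Let $\delta\le1$. Denote by $F_i$ the partial derivatives of $F$ at the eigenvalues of $B$, and set $S_j=\sum_{i\le j}(\lambda_i(\Omega)-\lambda_i(B))$. Taylor's formula, \eqref{half} and summation by parts give
\[
F(\Omega)-F(B)=F_kS_k+\sum_{j<k}(F_j-F_{j+1})S_j+O(\delta).
\]
By symmetry, $|F_j-F_{j+1}|\le Cg_j$. The claim follows from \eqref{linear}.
\end{proof}

\section{Further remarks}\label{remarks}

The power $1$ in \eqref{linear} is optimal for every $k$. Let $\Omega$ be the union of $B_{1-\varepsilon}$ and of finitely many distant balls which make up the missing volume. If these balls are small enough, the first $k$ eigenvalues of $\Omega$ are those of $B_{1-\varepsilon}$. By scaling the Rayleigh quotient,
\[
(1-\varepsilon)^{-1}\lambda_i(B)\le\lambda_i(B_{1-\varepsilon})\le(1-\varepsilon)^{-2}\lambda_i(B).
\]
Thus $\delta$ and all the differences $\lambda_i(\Omega)-\lambda_i(B)$, $i\le k$, are positive and of order $\varepsilon$.

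The power $\frac12$ in \eqref{half} is already optimal for $k=2$. Let $\Omega_\varepsilon$ be the ellipsoid with semiaxes $e^\varepsilon,e^{-\varepsilon},1,\dots,1$. Its first eigenvalue is a smooth even function of $\varepsilon$, so $\delta=O(\varepsilon^2)$. Its second eigenvalue is at most the lowest one among functions odd in $x_1$. At $\varepsilon=0$ the latter equals $\lambda_2(B)$, with a normalized eigenfunction $f(r)x_1/r$ (see \cite{FL}). For finite $\beta$, Hadamard's formula gives its derivative at $\varepsilon=0$ as
\[
-f(1)^2\big(1+\lambda_2(B)+\beta^2-(N-1)\beta\big)\int_{\partial B}x_1^2(x_1^2-x_2^2)\,d\Hm.
\]
This is negative, because $\lambda+\beta^2-(N-1)\beta=q'(1)>0$. Hence $\lambda_2(B)-\lambda_2(\Omega_\varepsilon)\ge c\sqrt\delta$ for small $\varepsilon>0$. The case $\beta=+\infty$ is in \cite{BLNP}.

Two features of Theorem \ref{main} have no Dirichlet counterpart. First, the constant must depend on $\beta_0$. If $\Omega$ consists of two equal balls and $\beta\to0$, then $\delta$ and $\lambda_2(\Omega)$ tend to zero, whereas $\lambda_2(B)$ tends to the first positive Neumann eigenvalue of $B$. Second, the quadratic growth for large $\delta$ is real. If $\Omega$ consists of a ball of small radius $s$ and of many much smaller balls, then $\lambda_1(\Omega)$ is of order $\beta/s$ and $\lambda_2(\Omega)$ is of order $1/s^2$.

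The proof also describes the eigenfunctions. Assume $\delta\le\delta_0$ and $\sqrt\delta\le cg_k$, and let $v\in V_k$ be normalized. By \eqref{tail} there is $\xi\in\R^k$, $|\xi|\lesssim1$, such that
\[
\E\Big(v-u\sum_{i\le k}\xi_ih_i\Big)\lesssim\frac\delta{g_k^2}.
\]
By \eqref{gram}, $v$ is then within $C(\delta^{1/4}+\sqrt\delta/g_k)$ in $L^2(\R^N)$ of the span of $\psi_1,\dots,\psi_k$. For Lipschitz sets, this extends the estimate of \cite{NTV} to higher eigenfunctions, with our choice of center.

Finally, \eqref{SL1} gives $\varphi(1)^2|B\setminus\Omega|\lesssim\sqrt\delta$. At fixed $\beta$ this is the inequality of \cite{BFNT} for Lipschitz sets, obtained here without solving a free discontinuity problem. For finite $\beta$ we have considered only Lipschitz sets, although no constant depends on their regularity. We have not treated the relaxed eigenvalues of arbitrary open sets, nor the optimal growth of the constants with $k$.

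\end{document}
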